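\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Sup}{\bigvee}
\newcommand{\id}{\mathit{id}}
\newcommand{\bool}{\mathbb{B}}
\newcommand{\val}{\mathit{val}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Exact Correspondences for Convolution and Concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine exactly when the convolution algebra $K^X$ of functions
  from a set $X$ with two ternary relations into a semilattice $K$ with
  two compositions is a concurrent semiring, Kleene algebra or
  quantale. In particular, the Kleene star lifts whenever convolution
  yields a dioid, without gradings or M\"obius conditions. We also
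  classify all sets of finitary laws that admit a correspondence
  between $X$, a quantale $Q$ and $Q^X$: they either force the unit to
  be the greatest element or can be axiomatised by inequalities between
  two monomials in the same variables, the left one linear. Finally, we
  prove that the star of a Conway semiring lifts along every finitely
  decomposable partial monoid, but not along every finite relational
  monoid.
\end{abstract}

\section{Introduction}\label{S:introduction}

Concurrent quantales and Kleene algebras~\cite{HMSW11} have a
sequential and a parallel composition linked by a lax interchange law.
Many of their models are algebras of functions from a set $X$ of words,
graphs or pomsets into an algebra of weights, composed by convolution.
The main theorem of Cranch, Doherty and
Struth~\cite[Theorem~5.6]{CDS20} explains why. If $X$ is a relational
interchange monoid and $Q$ an interchange quantale, then $Q^X$ is an
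interchange quantale, and up to degeneracy both conditions are
necessary. Similar correspondences have since been proved, law by law,
for modal and higher quantales~\cite{FJSZ21,CMPS23}.

Less is known for weights that lack infinite sups. The obstacle is the
Kleene star. In~\cite[Theorem~7.6]{CDS20} it is constructed for graded,
finitely decomposable $X$ with a single unit. The strongest result we
know of is due to Cranch, Struth and Wagemaker~\cite{CSW25}, and covers
weights in Kleene algebras and in Conway semirings. It allows many
units, but requires $X$ to be \emph{M\"obius}: every element must have
only finitely many factorisations, of all lengths together, into
non-units. Both constructions recurse on the length of elements. They
exclude every non-trivial group and every idempotent that is not a
unit.

This leaves two questions. For which $X$ and which weights does the
correspondence hold? And for which laws, other than interchange, does
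such a correspondence exist? We answer both by necessary and sufficient
conditions.

Section~\ref{S:summary} fixes notation. In Section~\ref{S:stars} we
remove the M\"obius condition: $K^X$ is a Kleene algebra for every
Kleene algebra $K$ as soon as the sups in convolutions are finite
(Theorem~\ref{T:ka}). The proof replaces recursion by the regular
representation and Kozen's results on matrices~\cite{Kozen94}.

Section~\ref{S:correspondence} contains the exact correspondence for
interchange semirings, Kleene algebras and quantales
(Theorem~\ref{T:main}). It makes no finiteness assumption on $X$,
presupposes no laws for the compositions of weights and does not
prescribe the unit of $K^X$. Both theorems of~\cite{CDS20} mentioned
above are instances.

In Section~\ref{S:laws} we classify the sets of finitary laws that have
a correspondence (Theorem~\ref{T:laws}). This is an analogue, for
weighted relational structures, of the theorems of
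Gautam~\cite{Gautam57} and of Gr\"atzer and Lakser~\cite{GL88} on
identities preserved by power algebras. It contrasts with the theorem
of Harding, Walker and Walker~\cite{HWW18} that \emph{all}
negation-free equations of $\bool^X$ lift when the weights form a
complete Heyting algebra under meet.

Finally, Section~\ref{S:conway} removes the M\"obius condition for
Conway semirings, which have no induction axioms and need not be
idempotent. Their star lifts along all finitely decomposable partial
monoids, and hence all such categories (Theorem~\ref{T:conway}). An
eleven-element relational monoid shows that this fails for multivalued
compositions (Proposition~\ref{P:counter}).

\section{Relational Convolution: Preliminaries}\label{S:summary}

We largely follow the terminology of~\cite{DHS17,CDS20}. For a ternary
relation $R$ on a set $X$ we write $x\in y\odot z$ for $R^x_{yz}$,
extend $\odot$ to subsets by taking unions, and put
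$D_x=\{(y,z)\mid R^x_{yz}\}$. We call $X$ \emph{finitely decomposable}
if every $D_x$ is finite (``finitely $2$-decomposable''
in~\cite{CSW25}). A set $E\subseteq X$ is a \emph{set of units} if
$E\odot x=\{x\}=x\odot E$ for all $x$. For $e,e'\in E$, the set
$e\odot e'$ is then $\{e\}$ if $e=e'$ and empty otherwise. An argument
\emph{by opposition} reverses all compositions.

\begin{definition}~
\begin{enumerate}
\item A \emph{relational monoid} is a set with a ternary relation that
  has a set of units and for which $\odot$ is associative. It is a
  \emph{partial monoid} if each $y\odot z$ has at most one element.
\item A \emph{relational bi-magma} is a non-empty set $X$ with two
  ternary relations. We write $\odot_i$ and $D^i_x$, for $i=1,2$. It is
  a \emph{frame} if the two relations have a common set of units.
\item A \emph{relational interchange monoid} is a frame in which
  $\odot_1$ and $\odot_2$ are associative and
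  $(w\odot_2x)\odot_1(y\odot_2z)\subseteq(w\odot_1y)\odot_2(x\odot_1z)$.
\end{enumerate}
\end{definition}

A \emph{dioid} is a semiring with idempotent addition. A
\emph{quantale} is a dioid that is a complete lattice and whose
composition preserves all sups in both arguments. A \emph{Kleene
algebra} is a dioid with a star such that
\begin{equation*}
  1+aa^\star=a^\star=1+a^\star a,\qquad
  c+ab\le b\Rightarrow a^\star c\le b,\qquad
  c+ba\le b\Rightarrow ca^\star\le b.
\end{equation*}
This star is unique, so being a Kleene algebra is a property of a
dioid.

\begin{definition}
  A \emph{weight structure} is a sup-semilattice $(K,+,0)$ with two
  arbitrary binary operations $\bullet_1$ and $\bullet_2$. It is an
  \emph{interchange semiring} (\emph{Kleene algebra}, \emph{quantale})
  if both operations make it a dioid (Kleene algebra, quantale), with
  the same unit, and
  \begin{equation*}
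    (a\bullet_2b)\bullet_1(c\bullet_2d)\le
    (a\bullet_1c)\bullet_2(b\bullet_1d).
  \end{equation*}
  It is then called \emph{concurrent} if $\bullet_2$ is commutative.
\end{definition}

For a relational bi-magma $X$ and a weight structure $K$, the
\emph{convolutions} of $f,g:X\to K$ are
\begin{equation*}
  (f\ast_ig)\,x=\Sup\{f\,y\bullet_ig\,z\mid(y,z)\in D^i_x\}.
\end{equation*}
We say that $K^X$ \emph{exists} if all these sups do. It is then a
weight structure under the pointwise order. We drop the index $i$ when
only one composition matters.

\begin{definition}
  A weight structure $K$ \emph{admits} a set $I$ if every $I$-indexed
  family in $K$ has a sup, and both compositions preserve these sups in
  both arguments. It is \emph{$X$-complete} if it admits all finite
  sets and all sets $D^i_x$.
\end{definition}

Interchange quantales are $X$-complete for all $X$. Interchange
semirings are $X$-complete whenever both relations on $X$ are finitely
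decomposable.

For $a\in K$, let $\bar a$ be the constant function with value $a$. Let
$\delta^a_x$ and $\hat a$ take the value $a$ on $\{x\}$ and on $E$,
respectively, and $0$ elsewhere. We put $\delta_x=\delta^1_x$ and
$\id=\hat1$. If $0$ annihilates, then
\begin{equation}\label{eq:hat}
  (\hat a\ast f)\,x=a\bullet f\,x\qquad\text{and}\qquad
  (f\ast\hat a)\,x=f\,x\bullet a.
\end{equation}

A \emph{monomial} is a term built from variables, $1$, $\bullet_1$ and
$\bullet_2$. It is \emph{linear} if no variable occurs twice. For a
tuple $\vec x$ in a frame $X$, we write $t(\vec x)\subseteq X$ for the
value of the monomial $t$ at the singletons $\{x_j\}$, reading
$\bullet_i$ as $\odot_i$ and $1$ as $E$. The following lemma abstracts
the calculations in~\cite[Section~3]{CDS20}.

\begin{lemma}\label{L:monomials}
  Let $X$ be a frame and $K$ an $X$-complete weight structure whose
  compositions have a common unit. Then $K^X$ exists, and both
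  convolutions preserve finite sups and have unit $\id$. Moreover,
  \begin{enumerate}
  \item $u(f_1,\dots,f_n)\,x=\Sup\{u(f_1\,x_1,\dots,f_n\,x_n)\mid
    x\in u(\vec x)\}$ for every linear monomial $u$ with exactly $n$
    variables,
  \item for every monomial $t$, the function
    $t(\delta^{a_1}_{x_1},\dots,\delta^{a_n}_{x_n})$ has value
    $t(\vec a)$ on $t(\vec x)$ and $0$ elsewhere.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first claims follow from the definitions and~(\ref{eq:hat}).
  Since sups can be iterated, the sets admitted by $K$ are closed under
  images and under disjoint unions indexed by admitted sets. By
  induction on $u$, the index set in (1) is therefore admitted. Now (1)
  follows by induction as well: if $u=u_1\bullet_iu_2$, then $u_1$ and
  $u_2$ have disjoint variables, and we distribute $\bullet_i$ over the
  two sups given by the induction hypothesis. Claim (2) is a direct
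  induction on $t$.
\end{proof}

\section{Kleene Stars without Gradings}\label{S:stars}

In this section $X$ is a finitely decomposable relational monoid and
$K$ a Kleene algebra. Then $K^X$ is a dioid, by
Lemma~\ref{L:monomials} with both compositions equal. We use two facts
from~\cite{Kozen94}. The square matrices of a fixed finite size over
$K$ form a Kleene algebra, and
\begin{equation}\label{eq:sim}
  A\Pi=\Pi B\Rightarrow A^\star\Pi=\Pi B^\star
\end{equation}
for square matrices $A$, $B$ and a possibly rectangular matrix $\Pi$.

For finite $X$ we view functions as column vectors and define the
$X\times X$ matrix
\begin{equation*}
  L_f(x,z)=\sum\{f\,y\mid R^x_{yz}\},
\end{equation*}
so that $L_f\,g=f\ast g$.

\begin{proposition}\label{P:finite}
  If $X$ is finite, then $K^X$ is a Kleene algebra with
  $f^\star=L_f^\star\,\id$.
\end{proposition}
\begin{proof}
  The map $f\mapsto L_f$ is a dioid morphism. It is injective because
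  $L_f\,\id=f$. A subdioid of a Kleene algebra that is closed under the
  star is a Kleene algebra, so it suffices to show that
  $L_{f^\star}=L_f^\star$.

  For $z\in X$, let $P_z(x,y)$ be $1$ if $R^x_{yz}$ and $0$ otherwise.
  These entries commute with all elements of $K$, hence
  $P_z\,g=g\ast\delta_z$. Associativity of convolution gives
  $L_fP_z=P_zL_f$, and thus $L_f^\star P_z=P_zL_f^\star$
  by~(\ref{eq:sim}). Therefore
  \begin{equation*}
    L_{f^\star}\,\delta_z=f^\star\ast\delta_z=P_zL_f^\star\,\id
    =L_f^\star P_z\,\id=L_f^\star\,\delta_z,
  \end{equation*}
  and the two matrices have the same columns.
\end{proof}

Call $F\subseteq X$ \emph{closed} if $D_x\subseteq F\times F$ for all
$x\in F$. The restriction of $R$ then makes $F$ a relational monoid
with units $E\cap F$, and $f\mapsto f|_F$ is a dioid morphism
$K^X\to K^F$. The set
\begin{equation*}
  F_x=\{y\mid x\in X\odot y\odot X\}
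\end{equation*}
of factors of $x$ is, by associativity and the unit laws, the least
closed set containing $x$. It is finite, because each of its elements
occurs in $D_w$ for some $w$ that occurs in $D_x$.

\begin{theorem}\label{T:ka}
  If $X$ is a finitely decomposable relational monoid and $K$ a Kleene
  algebra, then $K^X$ is a Kleene algebra with
  $f^\star\,x=(f|_{F_x})^\star\,x$.
\end{theorem}
\begin{proof}
  Let $F\subseteq G$ be finite and closed, and let $\Pi$ be the matrix
  of the restriction $K^G\to K^F$. Then $L_{f|_F}\Pi=\Pi L_{f|_G}$.
  By~(\ref{eq:sim}) and Proposition~\ref{P:finite}, $(f|_G)^\star$
  restricts to $(f|_F)^\star$. Hence $f^\star|_F=(f|_F)^\star$ for
  every finite closed $F$. Restriction thus embeds $K^X$, with its
  star, into the product of the Kleene algebras $K^{F_x}$.
\end{proof}

Theorem~\ref{T:ka} covers all finite monoids, categories and groupoids,
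and all locally finite preorders. It concerns a single relation, so it
also applies to each composition of a higher category, whether or not
the units agree.

\section{Correspondences for Interchange Structures}
\label{S:correspondence}

Now let $X$ be any relational bi-magma and $K$ any weight structure
with at least two elements. First we show that the laws of $K^X$ force
all the structure that we have used so far.

\begin{lemma}\label{L:units}
  If $K^X$ exists and is a dioid under one convolution $\ast$, then
  $(K,\bullet)$ is a dioid, $(X,\odot)$ is a relational monoid, and the
  unit of $K^X$ is $\id$.
\end{lemma}
\begin{proof}
  Let $\iota$ be the unit of $K^X$ and $a\neq0$. From
  $\iota\ast\bar a=\bar a=\bar a\ast\iota$ we see that no $D_x$ is
  empty, and that $b\bullet a\neq0\neq a\bullet b'$ for some $b,b'$.
  The first fact gives $\bar b\ast\bar c=\overline{b\bullet c}$ for all
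  $b,c$. Hence $\bullet$ is associative, distributes over $+$ and is
  annihilated by $0$.

  Let $E=\{e\mid\iota\,e\neq0\}$. Suppose $e\in E$ and $R^y_{ex}$, and
  choose $b$ with $\iota\,e\bullet b\neq0$. Then
  $\delta^b_x\,y=(\iota\ast\delta^b_x)\,y\neq0$, so $y=x$. In addition,
  \begin{equation}\label{eq:unit}
    a=(\iota\ast\delta^a_x)\,x
    =\Sup\{\iota\,e\bullet a\mid e\in E\wedge R^x_{ex}\}
  \end{equation}
  shows that $x\in E\odot x$. Thus $E\odot x=\{x\}$, and $E$ is a set
  of units by opposition. For $x=e\in E$, equation~(\ref{eq:unit}) now
  reads $a=\iota\,e\bullet a$. By opposition $\iota\,e$ is a two-sided
  unit of $K$, and so $\iota=\id$. Finally, on $\{0,1\}$-valued
  functions $\ast$ is the operation $\odot$ on subsets, which is
  therefore associative.
\end{proof}

\begin{proposition}\label{P:necessity}
  If $K^X$ exists and is an interchange semiring, then $X$ is a
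  relational interchange monoid and $K$ an $X$-complete interchange
  semiring.
\end{proposition}
\begin{proof}
  Lemma~\ref{L:units} applies to both convolutions, with the same
  $\iota$ and hence the same $E$ and $1$. Constant functions yield the
  interchange law in $K$, and the functions $\delta_x$ yield that in
  $X$. Moreover
  $f\ast_1g=(f\ast_2\id)\ast_1(\id\ast_2g)\le f\ast_2g$, so
  $D^1_x\subseteq D^2_x$. It remains to show that $K$ admits every
  infinite $D=D^2_x$.

  One of the two projections of $D$ has cardinality $|D|$. Reversing
  $\odot_2$ and $\bullet_2$ preserves the hypotheses, so we may assume
  it is the first. Given a non-empty $A\subseteq K$ with $|A|\le|D|$,
  choose $f$ mapping this projection onto $A$. Then
  $\Sup A=(f\ast_2\bar1)\,x$ exists. For $b\in K$, evaluate
  \begin{align*}
    \hat b\ast_2(f\ast_2\bar1)&=(\hat b\ast_2f)\ast_2\bar1, &
    (\hat b\ast_2\id)\ast_1(f\ast_2\bar1)
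      &\le(\hat b\ast_1f)\ast_2(\id\ast_1\bar1),\\
    (f\ast_2\bar1)\ast_2\hat b&=f\ast_2(\bar1\ast_2\hat b), &
    (f\ast_2\bar1)\ast_1(\hat b\ast_2\id)
      &\le(f\ast_1\hat b)\ast_2(\bar1\ast_1\id)
  \end{align*}
  at $x$. By~(\ref{eq:hat}) this gives
  $b\bullet_i\Sup A\le\Sup_{a\in A}b\bullet_ia$ and
  $(\Sup A)\bullet_ib\le\Sup_{a\in A}a\bullet_ib$ for $i=1,2$. The
  reverse inequalities hold by monotonicity.
\end{proof}

We can now state the exact correspondence.

\begin{theorem}\label{T:main}
  Let $X$ be a relational bi-magma and $K$ a weight structure with at
  least two elements. Let $\mathcal C$ be the class of interchange
  semirings, of interchange Kleene algebras or of interchange
  quantales. The following are equivalent.
  \begin{enumerate}
  \item $K^X$ exists and belongs to $\mathcal C$.
  \item $X$ is a relational interchange monoid, and $K$ belongs to
    $\mathcal C$ and is $X$-complete.
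  \end{enumerate}
  In this case $K^X$ is concurrent if and only if $\odot_2$ and
  $\bullet_2$ are commutative.
\end{theorem}
\begin{proof}
  Assume (2). The two sides of an associativity, interchange or
  commutativity law are linear monomials in the same variables. By
  Lemma~\ref{L:monomials}(1) these laws pass from $X$ and $K$ to $K^X$,
  which is thus an interchange semiring. Exchanging sups shows that
  $K^X$ admits every set that $K$ admits. This settles the case of
  quantales. Now let $K$ be an interchange Kleene algebra. If all
  $D^i_x$ are finite, Theorem~\ref{T:ka} supplies both stars. Otherwise
  $K$ admits $\mathbb N$, hence so does $K^X$, and
  $f^\star=\Sup_nf^n$ satisfies the star axioms for each convolution.

  Assume (1). Proposition~\ref{P:necessity} settles the case of
  semirings, and leaves only $K\in\mathcal C$ to be shown in the other
  two. If $K^X$ is an interchange quantale, then sups of constant
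  functions are constant, so these functions form an interchange
  quantale isomorphic to $K$. If $K^X$ is an interchange Kleene
  algebra, fix $e\in E$ and put $a^\star=(\hat a)^\star\,e$ for each
  composition. Evaluating the unfold laws for $\hat a$ at $e$ gives
  those for $a$, by~(\ref{eq:hat}). If $c+a\bullet b\le b$, then
  $\hat c+\hat a\ast\hat b\le\hat b$, hence
  $(\hat a)^\star\ast\hat c\le\hat b$ and $a^\star\bullet c\le b$. The
  other induction axiom follows by opposition. Commutativity of
  $\ast_2$ passes to $K$ and $X$ through the functions $\bar a$ and
  $\delta_x$.
\end{proof}

\begin{example}
  On words over an alphabet, let $\odot_1$ be concatenation. Let
  $x\in y\odot_2z$ if the positions of $x$ can be covered by two
  possibly overlapping subsequences that spell $y$ and $z$. This is the
  support of the infiltration product~\cite{CFL58}, a shuffle in which
  equal letters may synchronise. It is commutative and finitely
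  decomposable. It is associative because both bracketings describe
  coverings by three subsequences, and interchange holds because
  coverings can be concatenated. By Theorem~\ref{T:main}, the
  $K$-weighted languages form a concurrent Kleene algebra whenever $K$
  does. Since $a\in a\odot_2a$ for each letter $a$, this structure is
  neither graded nor M\"obius. The parallel star at a letter is
  $f^\star\,a=(f\,\varepsilon+f\,a)^\star\bullet_2f\,a\bullet_2
  (f\,\varepsilon)^\star$.\qed
\end{example}

\section{Correspondences for Arbitrary Laws}\label{S:laws}

Next we vary the laws. In this section an \emph{algebra} is a complete
lattice with two sup-preserving compositions that have a common unit.
Associativity is not assumed. The booleans $\bool$ form an algebra with
meet as both compositions. A \emph{law} is an inequality between finite
terms in $0$, $1$, $+$, $\bullet_1$ and $\bullet_2$. A set $\Gamma$ of
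laws \emph{entails} $s\le t$, written $\Gamma\models s\le t$, if
$s\le t$ holds in every algebra that satisfies $\Gamma$. A law
\emph{holds in a frame} $X$ if it holds in $\bool^X$, and $X$ is a
\emph{$\Gamma$-frame} if all laws in $\Gamma$ hold in it.

\begin{definition}
  A set $\Gamma$ of laws \emph{has a correspondence} if there is a
  class $\mathcal X$ of frames such that, for all frames $X$ and
  non-trivial algebras $Q$,
  \begin{equation*}
    Q^X\text{ satisfies }\Gamma\ \Leftrightarrow\
    X\in\mathcal X\text{ and }Q\text{ satisfies }\Gamma.
  \end{equation*}
\end{definition}

The axioms of interchange quantales have a correspondence
by~\cite[Theorem~5.6]{CDS20}.

\begin{lemma}\label{L:lifting}
  $\Gamma$ has a correspondence if and only if $Q^X$ satisfies $\Gamma$
  whenever $Q$ does and $X$ is a $\Gamma$-frame.
\end{lemma}
\begin{proof}
  Taking $Q=\bool$ shows that $\mathcal X$ must contain all
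  $\Gamma$-frames, which gives necessity. Conversely, a non-trivial $Q$
  embeds into $Q^X$ by $a\mapsto\hat a$, and $\bool^X$ embeds as the
  $\{0,1\}$-valued functions. So we can take the $\Gamma$-frames as
  $\mathcal X$.
\end{proof}

We cancel units, so that a monomial is either $1$ or does not contain
$1$. A law is \emph{normal} if it has the form $u\le\sum V$, where $u$
is a linear monomial and $V$ a finite set of monomials whose variables
occur in $u$. It is \emph{simple} if moreover $V=\{v\}$ and every
variable of $u$ occurs in $v$, possibly several times.

Every law is equivalent to finitely many normal ones, by the usual
linearisation (see~\cite{GJ13}). Indeed, by distributivity it suffices
to consider $t\le s$ for a monomial $t$. Rename the occurrences of
variables in $t$ apart, and replace each variable in $s$ by the sum of
its new names, which is $0$ if there are none. The new law follows from
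the old one by substitution and monotonicity, and implies it by
identifying the names again. Expanding its right-hand side makes it
normal.

\begin{proposition}\label{P:criterion}
  A normal law $u\le\sum V$ holds in $Q^X$ if and only if $Q$ satisfies
  \begin{equation*}
    u\le\sum\{v\in V\mid x\in v(\vec x)\}
  \end{equation*}
  for all $\vec x$ and all $x\in u(\vec x)$. In particular, it holds in
  the frame $X$ if and only if
  $u(\vec x)\subseteq\bigcup_{v\in V}v(\vec x)$ for all $\vec x$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{L:monomials}(2), the condition says that the law holds
  for all arguments of the form $\delta^{a_j}_{x_j}$. By
  Lemma~\ref{L:monomials}(1), $u(f_1,\dots,f_n)$ is the sup of the
  values of $u$ at the arguments $\delta^{f_j\,x_j}_{x_j}\le f_j$. The
  right-hand side is monotone, so the law then holds for all arguments.
  Finally, a normal law holds in $\bool$ if and only if its sum is
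  non-empty.
\end{proof}

Call a normal law $u\le\sum V$ \emph{irredundant} if $\Gamma$ entails
it, but entails $u\le\sum V'$ for no proper subset $V'$ of $V$. Then
$\Gamma$ is equivalent to the set of its irredundant laws. In the next
two lemmas we assume that
\begin{equation}\label{eq:standing}
  \Gamma\text{ has a correspondence and does not entail }a\le1.
\end{equation}

\begin{lemma}\label{L:irredundant}
  If $u\le\sum V$ is irredundant, then $V\neq\emptyset$, and for each
  $v\in V$ the law $u\le v$ holds in all $\Gamma$-frames and is simple.
\end{lemma}
\begin{proof}
  Suppose $x\in u(\vec x)\setminus v(\vec x)$ in some $\Gamma$-frame.
  By Lemma~\ref{L:lifting} and Proposition~\ref{P:criterion}, every
  algebra satisfying $\Gamma$ then satisfies
  $u\le\sum(V\setminus\{v\})$, a contradiction. So $u\le v$ holds in
  all $\Gamma$-frames.

  Now let $u'\le\sum V'$ be any normal law entailed by $\Gamma$. Then
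  $V'\neq\emptyset$, since $\Gamma$ does not entail $1\le0$. Moreover
  each variable $a$ of $u'$ occurs in some member of $V'$, since
  otherwise substituting $1$ for the other variables gives $a\le1$.
  Consider the frame $\{1,z\}$ in which both compositions are that of
  the monoid with $zz=z$. A monomial evaluates to $z$ there if and only
  if one of its variables does. So $u'\le\sum V'$ holds in this frame,
  which is thus a $\Gamma$-frame. Hence $u\le v$ holds in it, and this
  forces every variable of $u$ to occur in $v$.
\end{proof}

It remains to pass from validity in frames to entailment. For this we
build frames from terms. Let $W$ be the set of monomials other than
$1$, and let $|t|$ be the number of occurrences of variables in $t$.
For a preorder $\preceq$ on $W$ that both compositions preserve, let
$X_\preceq$ be the frame $W\cup\{1\}$ with unit $1$ and
\begin{equation*}
  s\odot_it=\{r\in W\mid r\preceq s\bullet_it\}\qquad(s,t\in W).
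\end{equation*}

\begin{lemma}\label{L:term-frames}~
  \begin{enumerate}
  \item If $s,t\in W$ and $s\le t$ holds in $X_\preceq$, then
    $s\preceq t$.
  \item $X_\preceq$ is a $\Gamma$-frame provided that, for every
    irredundant $u\le\sum V$ with $u\neq1$ and every substitution
    $\sigma$ of elements of $W$ for variables, some $v\in V$ satisfies
    $\sigma u\preceq\sigma v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction, the value of $t\in W$ at the points given by $\sigma$
  is $\{\sigma t\}$ if $t$ is a variable and
  $\{r\mid r\preceq\sigma t\}$ otherwise. The identity substitution
  gives (1).

  For (2) we check $u(\vec x)\subseteq\bigcup_{v\in V}v(\vec x)$ for
  all normal laws entailed by $\Gamma$. Substituting $1$ for the
  variables with $x_j=1$ yields another such law, so we may assume that
  all $x_j$ lie in $W$ and define a substitution $\sigma$. Dropping
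  summands, we may also assume that the law is irredundant. If $u=1$,
  then $V=\{1\}$. Otherwise choose $v$ with $\sigma u\preceq\sigma v$.
  If $v$ is a variable, then $u=v$ by Lemma~\ref{L:irredundant}. If
  not, then
  $u(\vec x)\subseteq\{r\mid r\preceq\sigma v\}=v(\vec x)$.
\end{proof}

\begin{theorem}\label{T:laws}
  A set of laws has a correspondence if and only if it entails $a\le1$
  or is equivalent to a set of simple laws.
\end{theorem}
\begin{proof}
  Sufficiency follows from Lemma~\ref{L:lifting}. If $\Gamma$ entails
  $a\le1$, then every $\Gamma$-frame consists of units and $Q^X$ is a
  direct power of $Q$. For simple laws we use
  Proposition~\ref{P:criterion}.

  For necessity, assume~(\ref{eq:standing}). By
  Lemma~\ref{L:irredundant}, the preorder $|s|\le|t|$ meets the
  condition of Lemma~\ref{L:term-frames}(2). Hence, for $s,t\in W$,
  \begin{equation}\label{eq:length}
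    \Gamma\models s\le t\ \Rightarrow\ |s|\le|t|.
  \end{equation}
  We show by induction on $n=|v|$ that $\Gamma$ entails every simple
  law $u\le v$ that holds in all $\Gamma$-frames. By
  Lemma~\ref{L:irredundant}, every irredundant law is then simple,
  which proves the theorem.

  If $n=0$, then $u=v=1$. Otherwise let
  $I=\{t\in W\mid\Gamma\models t\le v\}$. Its members have length at
  most $n$ by~(\ref{eq:length}). Define
  \begin{equation*}
    s\preceq t\ \Leftrightarrow\
    \begin{cases}
      \Gamma\models s\le t,&\text{if }|t|<n,\\
      t\in I\Rightarrow s\in I,&\text{if }|t|\ge n.
    \end{cases}
  \end{equation*}
  In both cases $\Gamma\models s\le t$ implies $s\preceq t$, and
  $s\preceq t\in I$ implies $s\in I$. So $\preceq$ is reflexive, and
  $r\preceq s\preceq t$ implies $r\preceq t$ if $|t|\ge n$. If $|t|<n$,
  then $|s|<n$ by~(\ref{eq:length}), so $\Gamma$ entails $r\le s\le t$
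  and again $r\preceq t$. The compositions preserve $s\preceq t$: for
  $|t|<n$ this is clear, and for $|t|\ge n$ the monomials
  $r\bullet_it$ and $t\bullet_ir$ are too long to lie in $I$.

  Let $u'\le\sum V'$ and $\sigma$ be as in
  Lemma~\ref{L:term-frames}(2). If $|\sigma v'|<n$ for some $v'\in V'$,
  then $|v'|<n$. So $\Gamma\models u'\le v'$ by
  Lemma~\ref{L:irredundant} and the induction hypothesis, and
  $\sigma u'\preceq\sigma v'$. Otherwise all $\sigma v'$ have length at
  least $n$. If one of them lies outside $I$, it is above $\sigma u'$.
  If all lie in $I$, then so does $\sigma u'$, and each of them is
  above $\sigma u'$. Thus $X_\preceq$ is a $\Gamma$-frame. Therefore
  $u\le v$ holds in it, and $u\preceq v$ by
  Lemma~\ref{L:term-frames}(1). As $v\in I$, we obtain $u\in I$.
\end{proof}

\begin{example}
  Adding $a\le a\bullet_2a$ or
  $a\bullet_1b\le a\bullet_1b\bullet_1a$ to the axioms of interchange
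  quantales gives a correspondence. Adding $a\bullet_2a\le a$ does not,
  whatever condition is imposed on $X$. The chain $0<1<\top$ shows that
  $a\le1$ is not entailed, and~(\ref{eq:length}) fails.\qed
\end{example}

\begin{example}
  Theorem~\ref{T:laws} does not extend to laws with stars or infinite
  sups. Let $\Gamma$ consist of the axioms of interchange quantales and
  the laws $a\le\Sup_{j\ge1}a^{1+jn}$ for $n\ge1$, with powers taken
  for $\bullet_1$. Proposition~\ref{P:criterion} holds for infinite
  $V$, with the same proof. Each $x$ in a $\Gamma$-frame lies in some
  $x^{1+k}$ with $k\ge1$, hence in all $x^{1+jnk}$. The law for $nk$ in
  $Q$ thus yields that for $n$ in $Q^X$, and $\Gamma$ has a
  correspondence. All finite cyclic groups are $\Gamma$-frames, so
  $a\le1$ is not entailed. Every simple law that holds in all of them
  holds in $\mathbb Z$, which is not a $\Gamma$-frame.\qed
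\end{example}

\section{Weights in Conway Semirings}\label{S:conway}

A \emph{Conway semiring}~\cite{Conway71,BE93} is a semiring $S$, not
necessarily idempotent, with a star such that
\begin{equation*}
  (a+b)^\star=(a^\star b)^\star a^\star\qquad\text{and}\qquad
  (ab)^\star=1+a(ba)^\star b.
\end{equation*}
These \emph{sum-star} and \emph{product-star} laws imply
$1+aa^\star=a^\star=1+a^\star a$. Sums now replace sups in
convolutions. For a finitely decomposable relational monoid $X$, the
algebra $S^X$ is a semiring if $S$ is a dioid or $X$ a partial monoid.
Some such restriction is needed: for the shuffle relation and weights
in $\mathbb N\cup\{\infty\}$, the two bracketings of
$\delta_a\ast\delta_a\ast\delta_b$ have the values $1$ and $2$ at
$aba$.

We use the following facts~\cite[Chapter~9]{BE93}. The star of $S$
extends to square matrices over any finite index set. Both laws remain
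valid, the second also for rectangular matrices. For every partition of
the index set into two blocks,
\begin{equation}\label{eq:block}
  \text{the upper blocks of }
  \begin{pmatrix}A&B\\C&D\end{pmatrix}^{\!\star}
  \text{ are }(A+BD^\star C)^\star\text{ and }
  (A+BD^\star C)^\star BD^\star.
\end{equation}

Rule~(\ref{eq:sim}) is no longer available. Krob~\cite{Krob91} and
Bern\'atsky and \'Esik~\cite{BE98} have shown that aperiodic instances
of it survive. The next two lemmas are variants of their results, which
we prove in the form needed. The first uses the induction familiar from
the Krohn--Rhodes theorem.

An element $t$ of a semigroup is \emph{aperiodic} if $t^k=t^{k+1}$ for
some $k\ge1$. For a partial map on a finite set this means that all
periodic points are fixed. We let partial maps act on the right and
identify them with $\{0,1\}$-matrices. For a semigroup $T$ of such
maps, $T^1$ is $T$ together with the identity map, and $ST$ is the set
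of $S$-linear combinations of elements of $T$.

\begin{lemma}\label{L:aperiodic}
  If all elements of $T$ are aperiodic and $A\in ST$, then
  $A^\star\in ST^1$.
\end{lemma}
\begin{proof}
  Write $A=\sum_{c\in J}a_cc$ with $J\subseteq T$. We use induction on
  $|T|$ and then on $|J|$. The case $J=\emptyset$ is trivial. Suppose
  $T^1c\neq T$ for some $c\in J$, and let $B$ be the sum of the other
  terms. Then $B^\star\in ST^1$, so $B^\star a_cc$ is a combination of
  elements of the smaller semigroup $T^1c$. Hence
  $A^\star=(B^\star a_cc)^\star B^\star\in ST^1$.

  Now suppose $T^1c=T$ for all $c\in J$. We find $p\in T$ and $n\ge1$
  such that $A^np=A^n$ and $pc=p$ for all $c\in J$. If $J=\{c\}$, take
  $p=c^n=c^{n+1}$. Otherwise, for distinct $c,d\in J$ we have $d\in Tc$
  and $c\in Td\subseteq Tc$, so $Tc=T$. Thus $t\mapsto tc$ is a
  permutation of $T$, and it is the identity because $c$ is aperiodic.
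  Take $n=1$ and any $p\in J$.

  Each point $q$ in the image of $p$ is fixed by all $c\in J$. So row
  $q$ of $A$ has the entry $s=\sum_ca_c$ on the diagonal and zeros
  elsewhere. By~(\ref{eq:block}), $pA^\star=ps^\star$. Therefore
  \begin{equation*}
    A^\star=\sum_{k<n}A^k+A^npA^\star=\sum_{k<n}A^k+A^ns^\star
    \in ST^1.\qedhere
  \end{equation*}
\end{proof}

Fix a finite alphabet $\Sigma$, a weight in $S$ for each letter, and a
morphism $\varphi$ from the words over $\Sigma$ to a finite monoid $M$.
All automata are finite and deterministic, with partial transition
functions. In the \emph{matrix} $A$ of an automaton, $A(q,q')$ is the
sum of the weights of the letters leading from $q$ to $q'$. Its
\emph{behaviour} is the sum of the $A^\star(q_0,q)$, where $q_0$ is the
initial state and $q$ ranges over the final states.

\begin{definition}
  An automaton is \emph{exact} if, whenever $qw^n=q$ for a state $q$, a
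  word $w$ and some $n\ge1$,
  \begin{equation*}
    qw=q\ \Leftrightarrow\ \varphi\,w\text{ is aperiodic}.
  \end{equation*}
\end{definition}

In checking this we may \emph{rotate}, that is, replace $q$ and
$w=w_1w_2$ by $qw_1$ and $w_2w_1$. Indeed, $qw_1w_2w_1=qw_1$ implies
$qw=q$ on applying $w_2w^{n-1}$, the converse is clear, and
$\varphi(w_1w_2)$ is aperiodic if and only if $\varphi(w_2w_1)$ is.

\begin{lemma}\label{L:exact}
  Exact automata that accept the same language have the same behaviour.
\end{lemma}
\begin{proof}
  By~(\ref{eq:block}) the behaviour is $0$ if the language is empty,
  and otherwise it is unchanged by \emph{trimming}, that is, deleting
  the states that lie on no accepting path. Trimming also preserves
  exactness. So let $\mathcal A$ and $\mathcal B$ be trimmed. Both can
  read precisely the prefixes of accepted words. Let $\mathcal P$ be
  the reachable part of their product. At a state $(q,r)$ of
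  $\mathcal P$, the same letters can be read from $q$ as from $r$, and
  $q$ is final if and only if $r$ is.

  For each transition $q\to q\sigma$ of $\mathcal A$, consider the
  partial map on the disjoint union of $\mathcal P$ and $\mathcal A$
  that acts as $\sigma$ on $q$ and on all states $(q,r)$, and is
  undefined elsewhere. Let $T$ be the semigroup these maps generate. A
  non-empty $t\in T$ acts in the same way, for some state $q$ and some
  word $w$. If $qw\neq q$, then $t^2$ is empty. If $qw=q$, then
  $\varphi\,w$ is aperiodic by exactness of $\mathcal A$, so all
  periodic points of $t$ are fixed by exactness of $\mathcal B$. Thus
  all elements of $T$ are aperiodic.

  Let $P$ and $A$ be the matrices of $\mathcal P$ and $\mathcal A$, and
  $\Pi$ that of the projection $(q,r)\mapsto q$. Every element of
  $T^1$, and hence of $ST^1$, has the form $\mathrm{diag}(P',A')$ with
  $P'\Pi=\Pi A'$. Since $\mathrm{diag}(P,A)\in ST$,
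  Lemma~\ref{L:aperiodic} gives $P^\star\Pi=\Pi A^\star$. So
  $\mathcal A$ has the same behaviour as $\mathcal P$, and by symmetry
  so does $\mathcal B$.
\end{proof}

The action of $M$ on itself need not be exact. We replace it by an
action derived from the Rhodes expansion~\cite[Chapter~XII]{Eilenberg76}.
Take $\Sigma=M$ and let $\varphi$ multiply out words. Write $s\sim t$
if $Ms=Mt$. This equivalence is preserved by right multiplication. The
\emph{suffix list} of a word $u$ is $(s_0,\dots,s_k)$, where $k$ is the
length of $u$ and $s_j$ the product of its last $j$ letters. Since
$Ms_0\supseteq\dots\supseteq Ms_k$, equivalent entries are consecutive.
\emph{Reducing} a list means deleting every entry that is equivalent to
its successor. Let $\langle u\rangle$ be the reduced suffix list of $u$.

The list $\langle um\rangle$ arises from $\langle u\rangle$ by
multiplying all entries on the right by $m$, prefixing $1$ and
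reducing. So the finitely many lists $\langle u\rangle$ are the states
of a complete automaton $\mathcal R_M$ with initial state
$q_0=(1)$. The last entry of $q=\langle u\rangle$ is its \emph{value}
$\val q=\varphi\,u$.

\begin{lemma}\label{L:rhodes}
  $\mathcal R_M$ is exact.
\end{lemma}
\begin{proof}
  Let $q=\langle u\rangle$ and $qw^n=q$, and put $x=\varphi\,w$. Choose
  $N\ge1$ with $x^N$ idempotent. Replacing $n$ by a multiple, we assume
  $n\ge N$. Then $x$ is aperiodic if and only if $x^n=x^{n+1}$, and
  $qw=q$ if and only if $\langle uw^n\rangle=\langle uw^{n+1}\rangle$.

  Let $(t_0,\dots,t_k)$ be the suffix list of $u$. For $l\ge N$ we have
  $x^l\sim x^N$. Hence $\langle uw^l\rangle$ consists of
  $\langle w^N\rangle$ without its last entry, followed by the
  reduction of $(t_0x^l,\dots,t_kx^l)$. So $x^n=x^{n+1}$ implies
  $\langle uw^n\rangle=\langle uw^{n+1}\rangle$. For the converse, that
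  reduction begins with $t_jx^l$, where $j$ is greatest such that
  $t_jx^l\sim x^l$. This $j$ is the same for $l=n$ and $l=n+1$, because
  $x^n$ and $x^{n+1}$ are right multiples of each other. Equality of
  the lists thus gives $t_jx^n=t_jx^{n+1}$. Multiplying on the left by
  some $t$ with $tt_jx^n=x^n$ yields $x^n=x^{n+1}$.
\end{proof}

For $f\in S^M$, let $A_f$ be the matrix of $\mathcal R_M$ when each
letter $m$ has weight $f\,m$.

\begin{proposition}\label{P:conway-monoid}
  If $M$ is a finite monoid and $S$ a Conway semiring, then $S^M$ is a
  Conway semiring with
  \begin{equation*}
    f^\star\,m=\sum_{q:\,\val q=m}A_f^\star(q_0,q).
  \end{equation*}
\end{proposition}
\begin{proof}
  Given $f$ and $g$, take for each $m\in M$ a letter $m$ of weight
  $f\,m$ and a letter $m'$ of weight $g\,m$, both mapped to $m$ by
  $\varphi$. In the automata below every state has a value in $M$, and
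  a word $w$ leads from the initial state to a state of value
  $\varphi\,w$. The \emph{output} of such an automaton maps $m$ to the
  behaviour obtained by keeping only the final states of value $m$. By
  Lemma~\ref{L:exact}, two such exact automata that accept the same
  language have the same output. Let $Z$ be the set of states of
  $\mathcal R_M$, and write $q\cdot m$ for its transitions.

  \emph{Sum-star.} The automaton $\mathcal R_M$, with primes ignored
  and all states final, is exact and has output $(f+g)^\star$. A second
  automaton has states $Z\times Z$, all final, initial state
  $(q_0,q_0)$, values $(\val q)(\val r)$ and transitions
  \begin{equation*}
    (q,r)\xrightarrow{m}(q,r\cdot m),\qquad
    (q,r)\xrightarrow{m'}\bigl(q\cdot((\val r)m),q_0\bigr).
  \end{equation*}
  For words without primes, its exactness is that of $\mathcal R_M$ in
  the second coordinate. Otherwise rotate so that $w$ ends in a primed
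  letter. The state is then of the form $(q,q_0)$. Cut $w$ into blocks
  after each primed letter. Then $w$ acts on the first coordinate as
  the word of the products of these blocks, which has the same image
  under $\varphi$. So exactness again follows from
  Lemma~\ref{L:rhodes}.

  The matrix of this automaton has the form $N+CJ$. Here $N$ is block
  diagonal with blocks $A_f$, the matrix $J$ is that of the map
  $q\mapsto(q,q_0)$, and $C$ records the primed transitions. By the
  definition of $f^\star$ we have $JN^\star C=A_{f^\star\ast g}$. Hence
  \begin{equation*}
    J(N+CJ)^\star=J(N^\star CJ)^\star N^\star
    =(JN^\star C)^\star JN^\star=A_{f^\star\ast g}^\star JN^\star.
  \end{equation*}
  The entry in row $q_0$ and column $(q,r)$ is
  $A^\star_{f^\star\ast g}(q_0,q)A_f^\star(q_0,r)$, so the output is
  $(f^\star\ast g)^\star\ast f^\star$. Both automata accept all words,
  and the law follows.

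  \emph{Product-star.} We give two automata that accept the words
  $m_1n_1'\cdots m_kn_k'$ with $k\ge0$. The first has states $q\in Z$
  and $(q,m)\in Z\times M$, initial state $q_0$, final states $Z$ and
  transitions
  \begin{equation*}
    q\xrightarrow{m}(q,m)\xrightarrow{n'}q\cdot(mn).
  \end{equation*}
  The values are $\val q$ and $(\val q)m$. By~(\ref{eq:block}) its
  output is $(f\ast g)^\star$. The second has a new initial state $i$
  and transitions
  \begin{equation*}
    i\xrightarrow{l}(l,q_0),\qquad
    (l,q)\xrightarrow{n'}(l,q,n)\xrightarrow{m}(l,q\cdot(nm)).
  \end{equation*}
  Its final states are $i$ and the triples. The values are $1$,
  $l(\val q)$ and $l(\val q)n$. By~(\ref{eq:block}), row $i$ of the
  star of its matrix has entry $1$ at $i$ and entry
  $(f\,l)A^\star_{g\ast f}(q_0,q)(g\,n)$ at $(l,q,n)$. So its output is
  $\id+f\ast(g\ast f)^\star\ast g$. In both automata, primed and
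  unprimed letters alternate, so a word with a power that labels a
  cycle has even length. After a rotation it acts on the
  $Z$-coordinate as the word of the products of its two-letter blocks.
  Both automata are therefore exact, and the law follows.
\end{proof}

A star on $S^X$ \emph{extends} that of $S$ if
$(\hat a)^\star=\widehat{a^\star}$ for all $a\in S$.

\begin{theorem}\label{T:conway}
  If $X$ is a finitely decomposable partial monoid and $S$ a Conway
  semiring, then $S^X$ is a Conway semiring with a star that extends
  that of $S$.
\end{theorem}
\begin{proof}
  For a finite closed $F\subseteq X$, let $M$ be the monoid
  $F\cup\{0,1\}$ with a new zero and a new unit, in which products not
  defined in $F$ are $0$. The linear map $\pi:S^M\to S^F$ that fixes
  $\delta_y$ for $y\in F$ and sends $\delta_0$ to $0$ and $\delta_1$ to
  $\id$ is a semiring morphism. Call $h\in S^M$ a \emph{lift} of
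  $f\in S^X$ if $h\,1=0$ and $h$ agrees with $f$ on $F$. For $x\in F$,
  define $f^\star\,x=(\pi\,h^\star)\,x$.

  This depends on neither $F$ nor $h$. First, $h^\star\,1=1$ by
  unfolding. Second, $h^\star\,x$ is the behaviour of $\mathcal R_M$
  with the states of value $x$ as final states. After trimming, all
  letters that label transitions and all entries of states lie in
  $F_x\cup\{1\}$, and so do the multipliers that witness $\sim$ between
  such entries. The trimmed automaton thus depends only on $x$, and its
  weights only on $f$.

  If $h$ and $k$ are lifts of $f$ and $g$, then $h+k$, $h\ast k$,
  $k\ast h$ and $h^\star\ast k$ are lifts of $f+g$, $f\ast g$,
  $g\ast f$ and $f^\star\ast g$. Applying $\pi$ to the laws of
  Proposition~\ref{P:conway-monoid} therefore proves both laws on each
  $F$, and hence in $S^X$.

  Finally, let $f=\hat a$ and delete the letters outside $E\cap F$,
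  whose weights we may take to be $0$. The only remaining words with
  value in $F$ are the powers $e^n$ with $n\ge1$, and they all lead to
  the state $(1,e)$. Hence $f^\star$ has the value
  $1+aa^\star=a^\star$ on $E$ and $0$ elsewhere.
\end{proof}

In view of Theorem~\ref{T:ka}, one might expect
Theorem~\ref{T:conway} to hold for all finitely decomposable relational
monoids when $S$ is a dioid. It does not.

\begin{proposition}\label{P:counter}
  There are a commutative idempotent Conway semiring $S$ and a
  relational monoid $X$ with eleven elements such that no Conway star
  on the dioid $S^X$ extends that of $S$.
\end{proposition}
\begin{proof}
  Let $S$ consist of the pairs $(L,\epsilon)$ with
  $L\subseteq\mathbb N$ and $\epsilon\in\bool$ such that $L$ is
  cofinite if $\epsilon=1$. We call the pair \emph{marked} if
  $\epsilon=1$. Addition is the componentwise sup, with zero
  $(\emptyset,0)$. The product of non-zero pairs is
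  $(\{l+l'\mid l\in L,l'\in L'\},\epsilon\vee\epsilon')$. The first
  component of $(L,\epsilon)^\star$ is the submonoid of $(\mathbb N,+)$
  generated by $L$, and it is marked if and only if $\epsilon=1$ or
  $1\in L$. This is a commutative dioid with $b^\star=1+bb^\star$, so
  the product-star law holds. The sum-star law holds in the first
  component, and each side is marked if and only if one of the two
  arguments is marked or contains $1$.

  Let $G=\{g,g'\}$ and $H=\{h,h'\}$ be two-element groups with units
  $g'$ and $h'$, and regard $G\cup H$ as a groupoid. On
  $Y=G\cup H\cup\{u,v,z\}$ put $\rho\,y=\{y\}$ for $y\in G\cup H$,
  $\rho\,u=\{g',h'\}$, $\rho\,v=\{g,h\}$ and $\rho\,z=\emptyset$. Define
  \begin{equation*}
    y_1\odot y_2=
    \begin{cases}
      (\rho\,y_1)(\rho\,y_2),&\text{if }(y_1,y_2)\in
        G^2\cup H^2\cup\{(v,u)\},\\
      (\rho\,y_1)(\rho\,y_2)\cup\{z\},&\text{otherwise}.
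    \end{cases}
  \end{equation*}
  Both bracketings of $y_1\odot y_2\odot y_3$ consist of
  $(\rho\,y_1)(\rho\,y_2)(\rho\,y_3)$, together with $z$ unless all
  $y_j$ lie in $G$ or all lie in $H$. All products are non-empty, and
  $z$ is absorbing. Adjoin a unit $e_1$ to $Y$, and then a second unit
  $e_2$ and elements $p$, $q$ with
  \begin{equation*}
    p\odot q=\{z\},\quad q\odot p=e_2\odot e_2=\{e_2\},\quad
    y\odot p=p\odot e_2=\{p\},\quad q\odot y=e_2\odot q=\{q\}
  \end{equation*}
  for $y\in Y\cup\{e_1\}$. All other new products are empty. The result
  $X$ is associative, because $\{z,p,q,e_2\}$ is the pair groupoid on
  two objects and absorbs every composable factor. We write $bx$ for
  $\delta^b_x$ and $x$ for $\delta_x$, and omit $\ast$.

  Suppose a Conway star on $S^X$ extends that of $S$. Unfolding gives
  $(be_1)^\star e_2=e_2$, so the sum-star law for $\hat b=be_1+be_2$
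  yields $(be_2)^\star e_2=b^\star e_2$. By the product-star law,
  \begin{equation}\label{eq:z}
    (bz)^\star=\id+bp\,(be_2)^\star q=\id+bb^\star z.
  \end{equation}
  Call a function marked if one of its values is. The unmarked
  functions form a down-closed subsemiring. Let $a=(\{1\},0)$. Then
  $(az)^\star$ is marked by~(\ref{eq:z}). The star is monotone by the
  sum-star law. Since $u\odot v=\{g,h,z\}$ and $v\odot u=\{g,h\}$,
  \begin{equation*}
    (az)^\star\le(auv)^\star=\id+au\,(ag+ah)^\star v,
  \end{equation*}
  so $(ag+ah)^\star$ is marked.

  On the other hand, unfolding and induction on $n$ show that $n$ lies
  in the first component of the value of $(ag)^\star$ at $x$ if and
  only if $x\in g^n$, where $g^0=\{e_1,e_2\}$. None of these components
  is cofinite, so $(ag)^\star$ is unmarked and thereby determined. The
  same holds for $(ah)^\star$. With $c=(\{2,3,\dots\},0)$ we obtain
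  $(ag)^\star ah=ah+cz$ and $(ah)^\star cz=cz$. Two applications of the
  sum-star law give
  \begin{equation*}
    (ag+ah)^\star=(ah+cz)^\star(ag)^\star
    =(cz)^\star(ah)^\star(ag)^\star.
  \end{equation*}
  As $c^\star$ is unmarked, so is this product, by~(\ref{eq:z}). This
  is a contradiction.
\end{proof}

\section{Conclusion}\label{S:conclusion}

To build a weighted concurrent Kleene algebra by convolution, it is
necessary and sufficient to supply a relational interchange monoid with
commutative parallel composition and a concurrent Kleene algebra of
weights that admits the required sups. The stars impose no further
condition on $X$. Theorem~\ref{T:laws} identifies the other finitary
axiom systems for which such a correspondence exists.

Three problems remain open. We have not classified the laws with stars
that have a correspondence. We do not know exactly which relational
monoids lift all idempotent Conway semirings. And the question
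in~\cite{CDS20} of a Stone-type duality for arbitrary convolution
algebras is not addressed by our results.

\end{document}
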